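# Large deviations for the two-time-scale stochastic Burgers equation: a short proof without time discretization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Wang, Xu and Yang proved a large deviation principle for a stochastic Burgers equation coupled to a fast reaction–diffusion equation. We give a short proof of their theorem. The controlled system is compared only with deterministic skeleton paths. Averaging then reduces to one coupling and dominated convergence, and a single Gronwall estimate yields both conditions of the Budhiraja–Dupuis criterion. No time discretization, moment bounds for the controlled system, or compactness estimates for solutions are needed. The proof also gives a stronger topology under a weaker dissipativity assumption.

## 1. The theorem

Let $H=L^2(0,1)$, with norm $|\cdot|$, and $V=H_0^1(0,1)$, with norm $\|z\|=|\partial_\xi z|$. Let $\|\cdot\|_*$ be the norm of $V^*$. The bracket $\langle\cdot,\cdot\rangle$ denotes both the inner product of $H$ and the duality between $V^*$ and $V$.

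Let $A$ be the Dirichlet Laplacian, so that $\langle Az,z\rangle=-\|z\|^2\le-\lambda_1|z|^2$ with $\lambda_1=\pi^2$. In particular $\|z\|_*\le|z|\le\|z\|$. Put $B(z)=\frac12\partial_\xi(z^2)$.

Fix $T>0$ and $x_0,y_0\in H$. Let $W$ be a cylindrical Wiener process on $H$ with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. For $\varepsilon>0$ and $\delta=\delta(\varepsilon)>0$, consider

$$
\begin{aligned}
dX&=[AX+B(X)+f(X,Y)]\,dt+\sqrt\varepsilon\,G(X)\,dW, & X_0&=x_0,\\
dY&=\delta^{-1}[AY+g(X,Y)]\,dt+\delta^{-1/2}\,\Sigma(X,Y)\,dW, & Y_0&=y_0.
\end{aligned}
\tag{1}
$$

Here $f,g:H\times H\to H$. The maps $G$ on $H$ and $\Sigma$ on $H\times H$ take values in the Hilbert–Schmidt operators on $H$. In the notation of [SWXY], $G=\sigma_1Q_1^{1/2}$ and $\Sigma=\sigma_2Q_2^{1/2}$. We write $X^\varepsilon$ for the slow component and assume the following.

**(H1)** The maps $f$ and $G$ are Lipschitz, and

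$$
\begin{aligned}
|g(x_1,y_1)-g(x_2,y_2)|&\le L|x_1-x_2|+L_g|y_1-y_2|,\\
\|\Sigma(x_1,y_1)-\Sigma(x_2,y_2)\|_{\rm HS}&\le L|x_1-x_2|+L_\Sigma|y_1-y_2|.
\end{aligned}
$$

**(H2)** $\|\Sigma(x,y)\|_{\rm HS}\le L(1+|x|)$ for all $x,y\in H$.

**(H3)** $2L_g+L_\Sigma^2<2\lambda_1$.

**(H4)** $\delta/\varepsilon\to0$ as $\varepsilon\to0$.

Conditions (H1), (H2) and (H4) are conditions (A1), (A2) and (A4) of [SWXY]. Their condition (A3) is

$$
L_g<\lambda_1,\qquad \frac{L_\Sigma^2}{\lambda_1}+\frac{L_g}{\lambda_1-L_g}<1 .
$$

It forces $L_\Sigma^2<\lambda_1$ and $2L_g<\lambda_1$, and so implies (H3).

Let $\mu^x$ be the invariant probability measure of the *frozen equation*

$$
dY^{x,y}=[AY^{x,y}+g(x,Y^{x,y})]\,dt+\Sigma(x,Y^{x,y})\,dW,\qquad Y_0^{x,y}=y,
$$

and put $\bar f(x)=\int f(x,y)\,\mu^x(dy)$. For $v\in L^2:=L^2(0,T;H)$, let $\phi^v$ solve the *skeleton equation*

$$
\dot\phi=A\phi+B(\phi)+\bar f(\phi)+G(\phi)v,\qquad \phi_0=x_0. \tag{2}
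$$

Lemmas 2 and 3 show that these objects are well defined. Finally, let $\mathcal E_t=C([0,t];H)\cap L^2(0,t;V)$, with

$$
\|z\|_{\mathcal E_t}^2=\sup_{s\le t}|z_s|^2+\int_0^t\|z_s\|^2\,ds,
$$

and write $\mathcal E=\mathcal E_T$.

**Theorem.** *Assume (H1)–(H4). As $\varepsilon\to0$, the family $X^\varepsilon$ satisfies the large deviation principle (LDP) in $\mathcal E$, and hence in $C([0,T];H)$, with speed $1/\varepsilon$ and good rate function*

$$
I(\phi)=\inf\Big\{\tfrac12\|v\|_{L^2}^2:\ v\in L^2,\ \phi^v=\phi\Big\},\qquad\inf\emptyset=\infty .
$$

This contains the main result of [SWXY], their Theorem 2.2.

## 2. Previous proofs and what is new

Large deviations for slow–fast reaction–diffusion equations were obtained by Wang, Roberts and Duan [WRD] and by Hu, Salins and Spiliopoulos [HSS]. The Burgers case is due to Sun, Wang, Xu and Yang [SWXY]. Three later works are closest to it.

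- Hong, Li and Liu [HLL] treat locally monotone equations with additive fast noise, and obtain the LDP in the energy space.
- Hong, Liu and Yang [HLY] treat fully locally monotone equations, with multiplicative fast noise independent of the slow noise. They obtain the LDP in $C([0,T];H)$ under a monotonicity condition like (5) below.
- Qiao [Q] treats the Burgers system with reflection, using the criterion of Matoussi, Sabbagh and Zhang [MSZ].

The proofs in [SWXY, HLL, HLY, Q] follow a common plan. They establish a priori estimates for the controlled system, apply Khasminskii's time discretization [K] to the random slow path, and prove compactness or continuity of the skeleton map separately.

**The contribution here is a proof that omits all three steps.** It rests on three observations.

1. The control ball is weakly compact, so it suffices to treat controls lying weakly near one deterministic $v$. This local statement also implies continuity of the skeleton map (Section 7).
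2. Along the deterministic path $\phi^v$, averaging needs no time grid. To decorrelate two times $s<t$, restart the fast equation at time $s$ with its input frozen at the *terminal* value $\phi^v_t$ (Lemma 4). For a random slow path this process would not be adapted.
3. If we stop when the slow and fast errors together reach $1$, both martingale terms are small, with prefactors $\sqrt\varepsilon$ and $\sqrt\delta$. One pathwise Gronwall inequality then also shows that the stopping is unlikely to occur (Proposition 5).

The table compares the two proofs step by step.

| Step in [SWXY] | Here |
|---|---|
| Fractional Sobolev bounds and compactness of skeletons (Lemmas 3.3–3.4, Proposition 3.5) | A triangle inequality, (14) |
| Moments of the controlled system (Lemma 4.1) | Not needed |
| Time increments of the slow process (Lemma 4.2) | Not needed |
| Auxiliary Burgers equation and its estimates (Lemma 4.3, Proposition 4.6) | Not needed |
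| Fast error estimate (Lemma 4.4) | One use of Itô's formula, (11) |
| Skorokhod representation, tightness and block estimates (Proposition 4.7) | Lemma 4 and Proposition 5 |

The weaker condition (H3) and the stronger topology are by-products, with the precedents noted above. We do not treat the more general equations of [HLL, HLY, Q].

Several ingredients are borrowed. Proposition 5 is an in-probability analogue of Azencott's quasi-continuity estimate [A]. The two statements we deduce from it are the conditions of [MSZ]. Synchronous coupling and covariance estimates are standard in averaging [K, C]. The control term in the fast equation is absorbed by Young's inequality, as in [HLY].

## 3. Standard tools

Besides textbook facts, we use two tools. Both are also used in [SWXY].

**Solutions and Itô's formula** ([LR, Chapters 4–5 and Appendices]). Under (H1), system (1) has a unique solution with paths in $\mathcal E\times\mathcal E$, and this solution is a Borel function of $W$. The statement of the theorem presupposes this. The mild and variational formulations agree. The globally Lipschitz stochastic heat equations used below are also well posed, with finite second moments for square-integrable initial data. We take no bound uniform in $\varepsilon$ from this theory.

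Suppose $dz=a\,dt+\Psi\,dW$ with $z_0\in H$, where $z,a,\Psi$ are progressively measurable and $\int_0^T(\|z\|^2+\|a\|_*^2+\|\Psi\|_{\rm HS}^2)\,dt<\infty$ almost surely. Then

$$
d|z|^2=\big(2\langle a,z\rangle+\|\Psi\|_{\rm HS}^2\big)\,dt+2\langle z,\Psi\,dW\rangle .
$$

**The Budhiraja–Dupuis criterion.** Write $(Jv)_t=\int_0^tv_s\,ds$. Give

$$
S_N=\{v\in L^2:\|v\|_{L^2}^2\le N\}
$$

the weak topology, in which it is compact and metrizable. Let $\mathcal A_N$ be the set of predictable processes with paths almost surely in $S_N$.

The embedding $H\subset V^*$ is Hilbert–Schmidt, so $W$ has paths in $C([0,T];V^*)$. Write $X^\varepsilon=\Gamma^\varepsilon(W)$ with $\Gamma^\varepsilon$ Borel, and set

$$
X^{\varepsilon,u}=\Gamma^\varepsilon(W+\varepsilon^{-1/2}Ju),\qquad u\in\mathcal A_N .
$$

**Criterion** ([BD, Theorem 4.4]). *Suppose that $\Gamma^0:C([0,T];V^*)\to\mathcal E$ is Borel and that, for every $N$:*

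*(a) if $u^\varepsilon\in\mathcal A_N$ converges in law to $u$ in $S_N$, then $X^{\varepsilon,u^\varepsilon}$ converges in law to $\Gamma^0(Ju)$;*

*(b) the set $\{\Gamma^0(Jv):v\in S_N\}$ is compact.*

*Then $X^\varepsilon$ satisfies the Laplace principle, equivalently the LDP, in $\mathcal E$, with good rate function $\phi\mapsto\inf\{\frac12\|v\|_{L^2}^2:\Gamma^0(Jv)=\phi\}$.*

By Girsanov's theorem, $X^{\varepsilon,u}$ is the first component of a solution $(X,Y)$, with paths in $\mathcal E\times\mathcal E$ and initial value $(x_0,y_0)$, of

$$
\begin{aligned}
dX&=[AX+B(X)+f(X,Y)+G(X)u]\,dt+\sqrt\varepsilon\,G(X)\,dW,\\
dY&=\delta^{-1}\big[AY+g(X,Y)+\sqrt{\delta/\varepsilon}\;\Sigma(X,Y)u\big]\,dt+\delta^{-1/2}\,\Sigma(X,Y)\,dW .
\end{aligned}
\tag{3}
$$

## 4. Preliminaries

### The Burgers term

For $z\in V$ we have $z(\xi)^2=\int_0^\xi z\,\partial_\xi z-\int_\xi^1z\,\partial_\xi z\le|z|\,\|z\|$. Integration by parts gives $\|B(x_1)-B(x_2)\|_*\le|x_1^2-x_2^2|$. Hence, for $x_1,x_2\in V$,

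$$
\|B(x_1)-B(x_2)\|_*^2\le|x_1+x_2|\,\|x_1+x_2\|\,|x_1-x_2|^2. \tag{4}
$$

Also $\langle B(z),z\rangle=\frac13\int_0^1\partial_\xi(z^3)=0$.

### The heat equation

For $a\in L^2(0,T;V^*)$, let $Ka\in\mathcal E$ be the solution of $\dot z=Az+a$, $z_0=0$.

**Lemma 1.**

*(i) $\|Ka\|_{\mathcal E_t}^2\le2\int_0^t\|a_s\|_*^2\,ds$.*

*(ii) If $a\in L^2$, then $\|Ka\|_{\mathcal E}^2\le3\|a\|_{L^2}\|Ja\|_{L^2}$.*

*(iii) If $dm=Am\,dt+\Psi\,dW$, $m_0=0$ and $\|\Psi\|_{\rm HS}\le c$, then $\mathbb E\|m\|_{\mathcal E}^2\le8c^2T$.*

*Proof.* For $z=Ka$,

$$
|z_t|^2+2\int_0^t\|z\|^2\,ds=2\int_0^t\langle a,z\rangle\,ds .
$$

Part (i) follows from $2\langle a,z\rangle\le\|a\|_*^2+\|z\|^2$.

For (ii), the same identity gives $\|z\|_{\mathcal E}^2\le3\|a\|_{L^2}\|z\|_{L^2}$. Pair the equation $z=AJz+Ja$ with $z=\frac{d}{dt}Jz$ and integrate in time:

$$
\|z\|_{L^2}^2=-\tfrac12\|(Jz)_T\|^2+\int_0^T\langle Ja,z\rangle\,dt .
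$$

Thus $\|z\|_{L^2}\le\|Ja\|_{L^2}$, which proves (ii).

For (iii), Itô's formula gives

$$
|m_t|^2+2\int_0^t\|m\|^2\,ds\le c^2T+2\int_0^t\langle m,\Psi\,dW\rangle .
$$

So $\mathbb E|m_t|^2\le c^2T$, and the stochastic integral has second moment at most $c^4T^2$. By Doob's inequality, the supremum of its modulus has mean at most $2c^2T$. This proves (iii). ∎

### The fast equation

Put $\gamma=(2\lambda_1-2L_g-L_\Sigma^2)/3>0$. For $p,q\ge0$, Young's inequality gives

$$
-2\lambda_1q^2+2(Lp+L_gq)q+(Lp+L_\Sigma q)^2\le-2\gamma q^2+Cp^2 .
$$

Therefore, for $x_i\in H$ and $y_i\in V$,

$$
\begin{aligned}
&2\langle A(y_1-y_2)+g(x_1,y_1)-g(x_2,y_2),\,y_1-y_2\rangle+\|\Sigma(x_1,y_1)-\Sigma(x_2,y_2)\|_{\rm HS}^2\\
&\qquad\le-2\gamma|y_1-y_2|^2+C|x_1-x_2|^2 .
\end{aligned}
\tag{5}
$$

In the same way, $2\langle Ay+g(x,y),y\rangle+\|\Sigma(x,y)\|_{\rm HS}^2\le-2\gamma|y|^2+C(1+|x|^2)$.

For a deterministic continuous $H$-valued path $\psi$, the *fast equation with input $\psi$* is

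$$
dY=\delta^{-1}[AY+g(\psi_t,Y)]\,dt+\delta^{-1/2}\,\Sigma(\psi_t,Y)\,dW .
$$

Let $Y^1,Y^2$ be square-integrable solutions on $[s,t]$ with inputs $\psi^1,\psi^2$. Apply Itô's formula to $e^{2\gamma r/\delta}|Y_r^1-Y_r^2|^2$ and to $e^{2\gamma r/\delta}|Y^1_r|^2$, and take expectations. The two inequalities above give

$$
\mathbb E|Y_t^1-Y_t^2|^2\le e^{-2\gamma(t-s)/\delta}\,\mathbb E|Y_s^1-Y_s^2|^2+C\int_0^{(t-s)/\delta}e^{-2\gamma r}\,|\psi^1_{t-\delta r}-\psi^2_{t-\delta r}|^2\,dr \tag{6}
$$

and

$$
\mathbb E|Y^1_t|^2\le\mathbb E|Y^1_s|^2+C\Big(1+\sup_{[s,t]}|\psi^1|^2\Big). \tag{7}
$$

The constant $C$ does not depend on $\delta$, $s$, $t$ or the inputs.

**Lemma 2.** *The frozen equation has a unique invariant probability measure $\mu^x$. The map $\bar f$ is well defined and Lipschitz, and*

$$
\lim_{t\to\infty}\mathbb Ef(x,Y_t^{x,0})=\bar f(x). \tag{8}
$$

*Proof.* Take $\delta=1$ and constant inputs. Consider the probability measures on $H$ with finite second moment, which form a complete space under the Wasserstein distance $W_2$. By (6) and (7), the time-$t$ transition map of the frozen equation is a contraction of this space, with ratio $e^{-\gamma t}$. These maps commute, so they share a fixed point $\mu^x$.

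For every $y$, the law of $Y_t^{x,y}$ converges to $\mu^x$ in $W_2$. This excludes any other invariant probability measure. It also gives (8), because $f$ is Lipschitz. Finally, (6) yields

$$
|\mathbb Ef(x_1,Y_t^{x_1,0})-\mathbb Ef(x_2,Y_t^{x_2,0})|\le C|x_1-x_2|,
$$

and we let $t\to\infty$. ∎

### The skeleton equation

**Lemma 3.** *For each $v\in L^2$, equation (2) has a unique solution in $\mathcal E$.*

*Proof.* Put $F(\psi)=B(\psi)+\bar f(\psi)+G(\psi)v$. Take $R\ge4|x_0|+2$ and set $\theta=R^2\sqrt t+\int_0^t(1+|v_s|^2)\,ds$. On the ball of radius $R$ in $\mathcal E_t$, inequality (4) and Lemma 1(i) give

$$
\|KF(\psi^1)-KF(\psi^2)\|_{\mathcal E_t}^2\le C\theta\,\|\psi^1-\psi^2\|_{\mathcal E_t}^2,\qquad\|KF(0)\|_{\mathcal E_t}^2\le C\theta .
$$

Also $\|e^{\cdot A}x_0\|_{\mathcal E_t}\le2|x_0|$. For small $t$, the map $\psi\mapsto e^{\cdot A}x_0+KF(\psi)$ is therefore a contraction of this ball. This proves local existence and uniqueness. The argument works from any initial time, with a step length depending only on $R$ and $v$.

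Since $\langle B(\phi),\phi\rangle=0$, any solution satisfies $\frac d{dt}|\phi|^2\le C(1+|v|)(1+|\phi|^2)$. Thus $|\phi|$ stays bounded, and finitely many steps reach $T$. ∎

## 5. Averaging along a deterministic path

**Lemma 4.** *Let $\phi\in C([0,T];H)$ be deterministic. Let $\hat Y$ solve the fast equation with input $\phi$ and $\hat Y_0=y_0$, and put*

$$
h_t=f(\phi_t,\hat Y_t)-\bar f(\phi_t).
$$

*Then $\mathbb E\|Kh\|_{\mathcal E}^2\to0$ as $\delta\to0$.*

*Proof.* By (7), $\mathbb E|\hat Y_t|^2$ and $\mathbb E|h_t|^2$ are bounded uniformly in $t$ and $\delta$.

Fix $s<t$. Let $\tilde Y$ solve the fast equation on $[s,t]$ with the constant input $\phi_t$ and with $\tilde Y_s=0$. Put $\tilde h=f(\phi_t,\tilde Y_t)-\bar f(\phi_t)$. By (6), the continuity of $\phi$ and dominated convergence,

$$
\mathbb E|h_t-\tilde h|^2\le Ce^{-2\gamma(t-s)/\delta}+C\int_0^{(t-s)/\delta}e^{-2\gamma r}|\phi_{t-\delta r}-\phi_t|^2\,dr\longrightarrow0 .
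$$

The variable $\tilde Y_t$ depends only on the increments of $W$ after time $s$, so $\tilde h$ is independent of $h_s$. By Brownian scaling, $\tilde Y_t$ has the law of $Y^{\phi_t,0}_{(t-s)/\delta}$, so $\mathbb E\tilde h\to0$ by (8). Hence

$$
\mathbb E\langle h_s,h_t\rangle=\mathbb E\langle h_s,h_t-\tilde h\rangle+\langle\mathbb Eh_s,\mathbb E\tilde h\rangle\longrightarrow0 .
$$

This holds for every $s<t$. By symmetry and dominated convergence,

$$
\mathbb E\|Jh\|_{L^2}^2\le T\int_0^T\!\!\int_0^T\big|\mathbb E\langle h_s,h_t\rangle\big|\,ds\,dt\longrightarrow0 .
$$

Lemma 1(ii) now gives $\mathbb E\|Kh\|_{\mathcal E}^2\le3\,(\mathbb E\|h\|_{L^2}^2)^{1/2}(\mathbb E\|Jh\|_{L^2}^2)^{1/2}\to0$. ∎

## 6. The local estimate

**Proposition 5.** *Let $N>0$, $v\in S_N$ and $\eta\in(0,1)$. There is an open neighbourhood $U=U(v,\eta)$ of $v$ in $S_N$ such that*

$$
\lim_{\varepsilon\to0}\ \sup_{u\in\mathcal A_N}\mathbb P\big(u\in U,\ \|X^{\varepsilon,u}-\phi^v\|_{\mathcal E}>\eta\big)=0. \tag{9}
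$$

*Proof.* Put $\phi=\phi^v$, and let $\hat Y$ and $h$ be as in Lemma 4. For $u\in\mathcal A_N$, let $(X,Y)$ be as in (3), and define

$$
Z=X-\phi,\qquad D=Y-\hat Y,\qquad\Lambda_t=\|Z\|_{\mathcal E_t}^2+\int_0^t|D_s|^2\,ds,
$$

$$
\tau=T\wedge\inf\{t:\Lambda_t\ge1\}.
$$

The process $\Lambda$ is adapted, continuous and nondecreasing, with $\Lambda_0=0$. So $\tau$ is a stopping time and $\Lambda_\tau\le1$.

Constants below are deterministic. They may depend on $N$, $v$ and the data, but not on $\varepsilon$ or $u$. Put $b=1+\|X+\phi\|^2+|u|^2$. Since $\|X\|_{\mathcal E_\tau}\le\|\phi\|_{\mathcal E}+1$, conditions (H1) and (H2) give

$$
\|G(X)\|_{\rm HS}+\|\Sigma(X,Y)\|_{\rm HS}+\|\Sigma(\phi,\hat Y)\|_{\rm HS}\le C\ \text{ on }[0,\tau],\qquad\int_0^\tau b\,ds\le C. \tag{10}
$$

*Step 1: the fast error.* Let

$$
M_t=\int_0^{t\wedge\tau}\big\langle D,\,[\Sigma(X,Y)-\Sigma(\phi,\hat Y)]\,dW\big\rangle,\qquad M^*=\sup_{t\le T}|M_t| .
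$$

The quadratic variation of $M$ is at most $C\int_0^\tau|D|^2\,ds\le C$. Hence $\mathbb EM^*\le C$ by Doob's inequality. For $t\le\tau$, Itô's formula and (5) give

$$
\delta|D_t|^2\le\int_0^t\Big(-2\gamma|D|^2+C|Z|^2+2\sqrt{\delta/\varepsilon}\,\langle\Sigma(X,Y)u,D\rangle\Big)ds+2\sqrt\delta\,M_t .
$$

By (10), the last term of the integrand is at most $\gamma|D|^2+C(\delta/\varepsilon)|u|^2$. The left side is nonnegative and $\|u\|_{L^2}^2\le N$, so

$$
\int_0^t|D|^2\,ds\le C\int_0^t|Z|^2\,ds+C\Big(\frac\delta\varepsilon+\sqrt\delta\,M^*\Big),\qquad t\le\tau. \tag{11}
$$

*Step 2: the slow error.* Let $m$ solve $dm=Am\,dt+\mathbf 1_{\{t\le\tau\}}G(X)\,dW$ with $m_0=0$. By (10) and Lemma 1(iii), $\mathbb E\|m\|_{\mathcal E}^2\le C$. Subtracting (2) from the first equation of (3) gives, on $[0,\tau]$,

$$
Z=Ka+K[G(\phi)(u-v)]+Kh+\sqrt\varepsilon\,m,
$$

where

$$
a=[B(X)-B(\phi)]+[f(X,Y)-f(\phi,\hat Y)]+[G(X)-G(\phi)]u .
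$$

By (4) and (H1), $\|a\|_*^2\le C(b|Z|^2+|D|^2)$.

For $w\in S_N$, define

$$
\rho(w)=\big\|J[G(\phi)(w-v)]\big\|_{L^2}.
$$

Since $\|G(\phi)(u-v)\|_{L^2}\le C$, Lemma 1(ii) gives $\|K[G(\phi)(u-v)]\|_{\mathcal E}^2\le C\rho(u)$. Applying Lemma 1(i) to $Ka$, we obtain, for $t\le\tau$,

$$
\|Z\|_{\mathcal E_t}^2\le C\int_0^t\big(b|Z|^2+|D|^2\big)\,ds+C\big(\rho(u)+\|Kh\|_{\mathcal E}^2+\varepsilon\|m\|_{\mathcal E}^2\big). \tag{12}
$$

*Step 3: Gronwall's inequality.* Set

$$
\zeta=\|Kh\|_{\mathcal E}^2+\varepsilon\|m\|_{\mathcal E}^2+\frac\delta\varepsilon+\sqrt\delta\,M^* .
$$

The process $h$ does not depend on $u$. So Lemma 4, (H4) and the bounds on $m$ and $M^*$ give $\sup_{u\in\mathcal A_N}\mathbb E\zeta\to0$ as $\varepsilon\to0$.

Combining (11) and (12),

$$
\Lambda_t\le C\int_0^tb_s\Lambda_s\,ds+C\big(\rho(u)+\zeta\big),\qquad t\le\tau .
$$

Apply Gronwall's inequality pathwise and use (10). For a deterministic constant $C_0$,

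$$
\Lambda_\tau\le C_0\big(\rho(u)+\zeta\big)\quad\text{almost surely.} \tag{13}
$$

*Step 4: the neighbourhood.* The operator $w\mapsto J[G(\phi)w]$ on $L^2$ has kernel $\mathbf 1_{\{s\le t\}}G(\phi_s)$, which is bounded in Hilbert–Schmidt norm. The operator is therefore Hilbert–Schmidt, hence compact, and $\rho$ is continuous on $S_N$. Since $\rho(v)=0$, the set

$$
U=\{w\in S_N:C_0\,\rho(w)<\eta^2/2\}
$$

is an open neighbourhood of $v$.

On the event $\{u\in U,\ C_0\zeta<\eta^2/2\}$, inequality (13) gives $\Lambda_\tau<\eta^2<1$. This forces $\tau=T$ and $\|Z\|_{\mathcal E}<\eta$. The probability in (9) is thus at most

$$
\mathbb P(C_0\zeta\ge\eta^2/2)\le2C_0\,\eta^{-2}\,\mathbb E\zeta,
$$

which tends to $0$ uniformly in $u$. ∎

## 7. Proof of the theorem

Fix $N>0$ and $\eta\in(0,1)$.

*Condition (b).* Let $v\in S_N$ and $w\in U(v,\eta)$. The deterministic control $w$ belongs to $\mathcal A_N$, and it lies in both $U(v,\eta)$ and $U(w,\eta)$. By (9), with probability tending to one, $X^{\varepsilon,w}$ is within $\eta$ of both $\phi^v$ and $\phi^w$. These two paths are deterministic, so

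$$
\|\phi^w-\phi^v\|_{\mathcal E}\le2\eta\qquad\text{for all }w\in U(v,\eta). \tag{14}
$$

Since $\eta$ is arbitrary, $v\mapsto\phi^v$ is continuous from the compact space $S_N$ to $\mathcal E$. Its image is therefore compact.

Define $\Gamma^0(Jv)=\phi^v$ for $v\in L^2$, and $\Gamma^0=0$ elsewhere. This map is Borel, because $J$ maps each $S_N$ homeomorphically onto a compact subset of $C([0,T];V^*)$. We have just shown that it satisfies (b).

*Condition (a).* Cover $S_N$ by finitely many sets $U_i=U(v_i,\eta)$. By (14), for every $u\in\mathcal A_N$,

$$
\mathbb P\big(\|X^{\varepsilon,u}-\phi^u\|_{\mathcal E}>3\eta\big)\le\sum_i\mathbb P\big(u\in U_i,\ \|X^{\varepsilon,u}-\phi^{v_i}\|_{\mathcal E}>\eta\big).
$$

By (9), the right side tends to $0$ uniformly in $u$. Hence $\|X^{\varepsilon,u^\varepsilon}-\phi^{u^\varepsilon}\|_{\mathcal E}\to0$ in probability for every family $u^\varepsilon\in\mathcal A_N$.

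If $u^\varepsilon\to u$ in law, then $\phi^{u^\varepsilon}\to\phi^u$ in law, by continuity of the skeleton map. Therefore $X^{\varepsilon,u^\varepsilon}\to\phi^u$ in law, which is (a).

The Budhiraja–Dupuis criterion gives the LDP in $\mathcal E$ with good rate function $I$. The inclusion $\mathcal E\subset C([0,T];H)$ is continuous and injective, so the contraction principle gives the LDP in $C([0,T];H)$ with the same rate function. ∎

## References

[A] R. Azencott, *Grandes déviations et applications*, École d'Été de Probabilités de Saint-Flour VIII, Lecture Notes in Math. 774, Springer, 1980.

[BD] A. Budhiraja and P. Dupuis, *A variational representation for positive functionals of infinite dimensional Brownian motion*, Probab. Math. Statist. 20 (2000), 39–61.

[C] S. Cerrai, *A Khasminskii type averaging principle for stochastic reaction–diffusion equations*, Ann. Appl. Probab. 19 (2009); arXiv:0805.0294.

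[HLL] W. Hong, S. Li and W. Liu, *Freidlin–Wentzell type large deviation principle for multi-scale locally monotone SPDEs*, arXiv:2102.10855.

[HLY] W. Hong, W. Liu and L. Yang, *Large deviation principle for multi-scale fully local monotone stochastic dynamical systems with multiplicative noise*, arXiv:2402.18108.

[HSS] W. Hu, M. Salins and K. Spiliopoulos, *Large deviations and averaging for systems of slow–fast stochastic reaction–diffusion equations*, arXiv:1710.02618.

[K] R. Z. Khasminskii, *On the principle of averaging the Itô's stochastic differential equations*, Kybernetika 4 (1968), 260–279.

[LR] W. Liu and M. Röckner, *Stochastic Partial Differential Equations: An Introduction*, Universitext, Springer, 2015.

[MSZ] A. Matoussi, W. Sabbagh and T. Zhang, *Large deviation principles of obstacle problems for quasilinear stochastic PDEs*, Appl. Math. Optim. 83 (2021), 849–879.

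[Q] H. Qiao, *Large deviation principles for multiscale stochastic Burgers equations with reflection*, arXiv:2607.16677.

[SWXY] X. Sun, R. Wang, L. Xu and X. Yang, *Large deviation for two-time-scale stochastic Burgers equation*, arXiv:1811.00290.

[WRD] W. Wang, A. J. Roberts and J. Duan, *Large deviations for slow-fast stochastic partial differential equations*, arXiv:1001.4826.
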